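\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mgit}{\overline{\mathcal{M}}}
\newcommand{\Mbb}{\mathcal{M}^{\mathrm{BB}}}

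\begin{document}

\title[Compactifications of moduli of weighted tuples]{GIT and Baily--Borel compactifications of the moduli of weighted tuples of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallardo, Martinez-Garcia and Zhang proved that one GIT quotient of the space of plane quartics and two lines is a Baily--Borel compactification. We determine when this happens for hypersurfaces of arbitrary degrees $d_i$ in $\bP^n$, $n\geqslant2$, with rational Calabi--Yau weights $0<c_i<1$. The GIT quotient is the Baily--Borel compactification for the Hodge bundle if and only if $\sum c_i\lfloor d_i/2\rfloor\leqslant 1$. For plane curves of any degrees and weights we construct the Baily--Borel compactification as the GIT quotient of an explicit blow-up. For a quartic and two lines with parameters $t_1,t_2$, the two compactifications agree exactly when $t_1+t_2\geqslant 2$, and otherwise it suffices to blow up the double conics.
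\end{abstract}

\maketitle

\section{Introduction}

A moduli space of projective varieties can often be compactified both by geometric invariant theory (GIT) and by Hodge theory. The results usually differ, as they do for plane sextics \cite{Sha80,Loo03}. They agree for six lines \cite{MSY92}, for a quintic and a line \cite{Laz09}, and for a quartic and two lines \cite{GMZ}, in each case for one particular linearization. In the last example the GIT quotients $\Mgit(t_1,t_2)$ depend on two parameters. Gallardo, Martinez-Garcia and Zhang use periods of $K3$ surfaces to identify an open subset of $\Mgit(1,1)$ with an arithmetic quotient $\cD/\Gamma$. They then show that, once the labels of the lines are forgotten, the GIT quotient is a Baily--Borel compactification \cite[Theorems 1.1 and 1.2]{GMZ}. In this article we find the exact range in which such an isomorphism holds, allowing the linearization, the degrees and the dimension to vary.

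Fix $n\geqslant 2$, positive integers $d_1,\dots,d_k$ and rational weights $c_1,\dots,c_k$ with
\begin{equation}\label{eq:weights}
0<c_i<1,\qquad \sum_i c_id_i=n+1 .
\end{equation}
Let $\cR$ be the space of tuples $(X_1,\dots,X_k)$ of hypersurfaces of these degrees in $\bP^n$, and let $\Mgit$ be its GIT quotient for the polarization $\cL=\cO(c_1,\dots,c_k)$. A tuple defines a pair $(\bP^n,\sum c_iX_i)$ with trivial log canonical class. Hence the open set $\cM^\circ\subset\Mgit$ of tuples with simple normal crossings carries a Hodge line bundle. Let $A$ be the ring of sections of its powers that have moderate growth (Definition \ref{def:BB}). The \emph{Baily--Borel compactification} for the Hodge bundle is $\Mbb=\Proj A$. This is the construction denoted $Y^{\mathrm{BBH}}$ by Bakker, Filipazzi, Mauri and Tsimerman \cite[Theorem 1.7]{BFMT}. In the three examples above all weights equal $\frac12$, $A$ is a ring of automorphic forms, and $\Mbb$ is the classical compactification of \cite{BB66}. There is always a natural rational map $\cP\colon\Mgit\dashrightarrow\Mbb$, which we call the period map.

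\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
The following conditions are equivalent.
\begin{enumerate}
\item $\sum_i c_i\lfloor d_i/2\rfloor\leqslant 1$.
\item A tuple is GIT semistable if and only if $(\bP^n,\sum c_iX_i)$ is log canonical.
\item $A$ is the whole ring of invariants, so that $\cP\colon\Mgit\to\Mbb$ is an isomorphism of polarized varieties.
\item $\cP$ extends to a morphism on $\Mgit$.
\end{enumerate}
\end{theorem}

Condition (1) says that the hypersurfaces of odd degree have total weight at least $n-1$. For Calabi--Yau double covers of $\bP^n$, where all $c_i=\frac12$, it singles out eight families in every dimension. Their branch divisors consist of hyperplanes and of further components whose degrees form one of the lists
\[
\emptyset,\quad (2),\quad (3),\quad (4),\quad (5),\quad (2,2),\quad (2,3),\quad (3,3).
\]
The case of \cite{GMZ} is the list $(4)$ with $n=2$.

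The proof does not classify semistable orbits. In a one-parameter degeneration, the growth of the Hodge norm is computed by a single divisorial valuation. We choose coordinates in which its center lies in no hyperplane (Proposition \ref{prop:adapted}). Under condition (1), every tuple is log canonical at the generic point of such a subvariety (Lemma \ref{lem:nondeg}), and this forces the whole limit to be log canonical.

In the plane the same argument leaves only one possible obstruction, a smooth conic with coefficient greater than $1$. Its contribution can be measured on a general line by invariants of binary forms. This gives a description of $\Mbb$ which does not require condition (1).

\begin{theorem}[Theorem \ref{thm:plane}]\label{thm:B}
Let $n=2$, with any degrees and weights as in \eqref{eq:weights}. Let $\widetilde\cR$ be the normalized blow-up of $\cR$ along the explicit ideal of Section \ref{sec:plane}, and let $\widetilde\cL$ be the semiample class defined there. Then $A$ is the ring of $\mathrm{SL}_3$-invariant sections of the multiples of $\widetilde\cL$. In particular $\Mbb\cong\widetilde\cR/\!\!/_{\widetilde\cL}\,\mathrm{SL}_3$.
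\end{theorem}

For a quartic and two lines, the space of GIT stability conditions is the quadrilateral with vertices $(0,0)$, $(2,0)$, $(4,4)$, $(0,2)$ \cite[\S2.2]{GMZ}. Its rational interior points correspond to the weights allowed by \eqref{eq:weights}, and we treat all of them.

\begin{theorem}[Theorem \ref{thm:quartic}]\label{thm:C}
Let $(t_1,t_2)$ be a rational interior point of this quadrilateral. The period map $\Mgit(t_1,t_2)\dashrightarrow\Mbb(t_1,t_2)$ is an isomorphism if and only if $t_1+t_2\geqslant2$. If $t_1+t_2<2$, then $\Mbb(t_1,t_2)$ is the GIT quotient of the blow-up of $\cR$ along the locus where the quartic is a double conic, for the ample class
\[
\cO(1,t_1,t_2)-\tfrac16(2-t_1-t_2)F_\cV,
\]
where $F_\cV$ is the exceptional divisor.
\end{theorem}

Thus the point $(1,1)$ lies on the edge of the optimal range. There the theorem gives a polarized isomorphism $\Mgit(1,1)\cong(\cD/\Gamma)^*$ for labeled lines, as asked in \cite[\S3.7]{GMZ}. That special case can also be deduced from the unlabeled one by normalization.

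We end with some comments on earlier work. Yu and Zheng \cite{YZ}, and Yu, Zheng and Zhong \cite{YZZ}, identify the GIT compactifications of equisingular families of sextics with Looijenga compactifications. This covers the comparison for $n=2$ and $c_i=\frac12$, and it relies on the Torelli theorem for $K3$ surfaces. That log canonicity implies semistability goes back to Hacking \cite{Hac04} and Kim and Lee \cite{KL04}; see also \cite{Laz09}. Related comparisons of GIT with K-stability are due to Fujita \cite{Fuj21} for hyperplanes and to Pan \cite{Pan} for a quintic and a line. Park \cite{Par26} studies the indeterminacy of the period map for a single hypersurface, including the Calabi--Yau case. Projective moduli spaces of Calabi--Yau surface pairs with ample Hodge bundle were constructed by other methods in \cite{ABB,BL}, and the projectivity of $\Mbb$ in general follows from \cite{BFMT}. What Theorem \ref{thm:B} adds is the presentation by invariants. We do not obtain such a presentation when $n\geqslant3$ and condition (1) fails. For general weights the period domain is not Hermitian symmetric, and we do not claim a global Torelli theorem.

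\section{GIT quotients of weighted tuples}

\subsection{Stability and log canonicity}
We work over $\bC$ and follow \cite{KM98} for singularities of pairs, except that $a(E;X,B)$ denotes the \emph{log} discrepancy. We write lc for log canonical and snc for simple normal crossings. Keep the data of \eqref{eq:weights} and put
\[
\theta=\sum_i c_i\lfloor d_i/2\rfloor,\qquad W=\prod_i H^0(\bP^n,\cO(d_i)),\qquad G=\mathrm{SL}_{n+1}.
\]
A point $f=(f_1,\dots,f_k)\in W$ with all $f_i\neq0$ defines a point of $\cR$ and a $\bQ$-divisor $\Delta_f=\sum c_iX_i$, where $X_i=\{f_i=0\}$. We say that $f$ is lc if $(\bP^n,\Delta_f)$ is. This is an open condition.

Let $N$ be the least common denominator of the $c_i$. The index $m$ will always be a non-negative multiple of $N$. Let $R_m=H^0(\cR,m\cL)^G$ be the space of invariant polynomials on $W$ of multidegree $(mc_1,\dots,mc_k)$. Then $\Mgit=\Proj R$, where $R=\bigoplus R_m$.

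Choose linear coordinates and give them integer weights $w_0,\dots,w_n$, not all zero, with $\min w_j=0$. Let $w(g)$ be the least weight of a monomial of $g$. By the Hilbert--Mumford criterion and \eqref{eq:weights}, $f$ is semistable if and only if
\begin{equation}\label{eq:HM}
w(\Delta_f):=\sum_i c_i\,w(f_i)\leqslant \sum_j w_j
\end{equation}
for all such choices. It is stable if and only if the inequality is always strict. The right side is the log discrepancy of the monomial valuation $w$. So lc tuples are semistable and klt tuples are stable, as in \cite{Hac04,KL04}.

Let $W^\circ\subset W$ and $\cR^\circ\subset\cR$ be the open sets where all $X_i$ are smooth and $\sum X_i$ is reduced and snc. Their points are klt, so $\cM^\circ=\cR^\circ/G$ is a dense open subset of $\Mgit$.

We call an irreducible closed subvariety of $\bP^n$ \emph{nondegenerate} if it lies in no hyperplane. This includes $\bP^n$ itself.

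\begin{lemma}\label{lem:nondeg}
If $\theta\leqslant1$, then every tuple is lc at the generic point of every nondegenerate subvariety $Z$.
\end{lemma}

\begin{proof}
Let $X$ be any hypersurface of degree $d\geqslant2$. We first show that $(\bP^n,X/\lfloor d/2\rfloor)$ is lc at the generic point of $Z$. Otherwise there is a rational $b<1/\lfloor d/2\rfloor$ such that $Z$ lies in an irreducible component $Z'$ of the non-klt locus of $(\bP^n,bX)$. Then $Z'$ is nondegenerate, so $\deg Z'\geqslant2$. Let $e$ be its codimension.

If $e=1$, the coefficient of $Z'$ in $bX$ is at most $b\lfloor d/2\rfloor<1$, a contradiction. If $e\geqslant2$, take a general linear subspace $P\cong\bP^e$. By Bertini's theorem on a log resolution, the non-klt locus of $(P,bX|_P)$ is the intersection of $P$ with that of $(\bP^n,bX)$. It therefore has at least two isolated points. On the other hand $bd<3\leqslant e+1$, so $-(K_P+bX|_P)$ is ample. Nadel vanishing \cite[Theorem 9.4.8]{Lazarsfeld} gives $H^1(P,\mathcal J)=0$ for the multiplier ideal $\mathcal J$ of $bX|_P$. Hence $h^0(\cO_P/\mathcal J)\leqslant1$, again a contradiction.

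No hyperplane of the tuple contains $Z$. Near the generic point of $Z$, the divisor $\Delta_f$ is thus a convex combination of the divisors $X_i/\lfloor d_i/2\rfloor$ with $d_i\geqslant2$ and of $0$, with coefficients $c_i\lfloor d_i/2\rfloor$ and $1-\theta$. So it is lc there.
\end{proof}

\subsection{Semistable tuples that are not log canonical}

\begin{lemma}\label{lem:example}
If $\theta>1$, there is a semistable tuple which is not lc.
\end{lemma}

\begin{proof}
Let $O$ be the set of indices with $d_i$ odd. Take a smooth quadric $Q$ and general hyperplanes $H_i$ for $i\in O$. Put $X_i=\lfloor d_i/2\rfloor Q+H_i$ for $i\in O$, and $X_i=(d_i/2)Q$ otherwise. The resulting divisor $\Delta=\theta Q+\sum_{i\in O}c_iH_i$ is not lc.

We have $\sum_{i\in O}c_i=n+1-2\theta<n-1$, and the polytope $\{u\in[0,1]^O:\sum u_i\leqslant n-1\}$ has integral vertices. So $\Delta$ is a convex combination of the divisors
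\[
\Delta_S=\tfrac12(n+1-|S|)\,Q+\sum_{i\in S}H_i,\qquad S\subset O,\quad |S|\leqslant n-1 .
\]
Let $q$ be the symmetric matrix of $Q$, and let $\ell$ be the matrix whose rows are the equations of the $H_i$ with $i\in S$. The determinant of
$\left(\begin{smallmatrix}q&\ell^{T}\\ \ell&0\end{smallmatrix}\right)$
is a $G$-invariant of degree $n+1-|S|$ in $q$ and of degree $2$ in each row of $\ell$. It is nonzero because $Q$ restricts to a smooth quadric on $\bigcap_{i\in S}H_i$. Hence each $\Delta_S$ satisfies all the inequalities \eqref{eq:HM}, and by linearity so does $\Delta$.
\end{proof}

\begin{lemma}\label{lem:codim}
For any weights as in \eqref{eq:weights}, the semistable tuples which are not lc form a subset of codimension at least two in $\cR$.
\end{lemma}

\begin{proof}
It suffices to show, for a fixed point $x\in\bP^n$, that the semistable tuples which are not lc at $x$ have codimension at least $n+2$. Stratify $W$ by the set $S=\{i:f_i(x)=0\}$ and the rank $\rho$ of the differentials $df_i(x)$, $i\in S$. Put $r=|S|$. The $1$-jets of the $f_i$ at $x$ are arbitrary, so each stratum is irreducible of codimension $r+(r-\rho)(n-\rho)$. If $\rho=r$, the tuple is snc at $x$. If $\rho\leqslant r-2$, the codimension is at least $n+2$.

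If $\rho=r-1$, the codimension is $n+1$. So it is enough to show that a general member of the stratum, if semistable, is lc at $x$. For such a member the unique relation among the $df_i(x)$ involves all of them. Number the indices so that $S=\{1,\dots,r\}$ and $d_1\leqslant\dots\leqslant d_r$.

Suppose that $d_r=1$. Blowing up the linear space $\bigcap_{i\in S}X_i$, of codimension $r-1$, gives a log resolution near $x$. The pair is therefore lc at $x$ if $\sum_{S}c_i\leqslant r-1$. This follows from \eqref{eq:HM}, applied to the order of vanishing along that linear space.

Suppose that $d_r\geqslant2$. In an affine chart take local coordinates $y_i=f_i$ for $i<r$, and complete them by linear coordinates $y_r,\dots,y_n$. Give weight $2$ to the first $r-1$ coordinates and weight $1$ to the others. The $2$-jet of $f_r$ is general, so its initial form is
\[
b_1y_1+\dots+b_{r-1}y_{r-1}+q(y_r,\dots,y_n),
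\]
with all $b_i\neq0$ and $q$ a nondegenerate quadratic form. The initial forms of $f_1,\dots,f_r$ define an snc divisor away from the origin. So on the weighted blow-up the total transform is snc in the orbifold charts, and the pair is lc at $x$ provided that
\[
2\sum_{i\in S}c_i\leqslant n+r-1 .
\]
If $d_i=1$ for all $i<r$, the coordinates are linear and this is an instance of \eqref{eq:HM}. Otherwise at least two indices in $S$ have $d_i\geqslant2$. For these $2c_i-1\leqslant c_id_i-1$, while $2c_i-1\leqslant c_id_i$ for every $i$. Hence $\sum_S(2c_i-1)\leqslant n-1$, which is the required inequality.
\end{proof}

\section{Moduli of weighted tuples via Calabi--Yau pairs}

\subsection{The Hodge bundle}
Let $\Omega=\sum_j(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_n$. For $f\in W^\circ$ put
\[
\omega_f=\frac{\Omega}{f_1^{c_1}\cdots f_k^{c_k}},\qquad I(f)=\int_{\bP^n}|\omega_f|^2<\infty .
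\]
On a resolution of the cyclic cover $y^N=\prod f_i^{Nc_i}$, the form $\omega_f=\Omega/y$ is holomorphic and spans an eigenspace of $H^{n,0}$. These lines form the Hodge $\bQ$-line bundle. A section of its $m$-th power over $\cM^\circ$ has the form $s(f)\,\omega_f^{\otimes m}$, where $s$ is a $G$-invariant regular function on $W^\circ$ of multidegree $(mc_1,\dots,mc_k)$. Up to a constant, its Hodge norm is
\[
\|s\|(f)=|s(f)|\,I(f)^{m/2}.
\]
This function is invariant under $G$ and under rescaling of the $f_i$, hence also under $\mathrm{GL}_{n+1}$.

An \emph{arc} is a morphism $f\colon T\setminus\{0\}\to W^\circ$, where $(T,0)$ is a smooth pointed algebraic curve that we shrink freely. We write $\tau$ for a local parameter, $\cO=\cO_{T,0}$ and $K=\bC(T)$.

\begin{definition}\label{def:BB}
A section $s$ has \emph{moderate growth} if $\|s\|(f(\tau))=O(|\tau|^{-\eta})$ for every arc $f$ and every $\eta>0$. Let $A_m$ be the space of such sections of the $m$-th power of the Hodge bundle. We set $A=\bigoplus A_m$ and $\Mbb=\Proj A$.
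\end{definition}

By Schmid's norm estimates \cite{Sch73}, these are the sections that extend to the canonical extension of the Hodge bundle on a log smooth compactification of $\cR^\circ$. The latter is the formulation used in \cite{BFMT}.

\subsection{One-parameter degenerations}
An arc is \emph{integral} if it extends over $0$ with all $f_i(0)\neq0$. A \emph{modification} of an arc is obtained by a finite base change, a change of coordinates in $\mathrm{GL}_{n+1}(K)$, and multiplication of the $f_i$ by elements of $K^*$. These operations do not affect the growth condition in Definition \ref{def:BB}.

For an integral arc, let $\cX=\bP^n\times T$, let $\cX_0$ be the central fiber, and let $\cB=\sum c_i\{f_i=0\}\subset\cX$. A prime divisor $E$ over $\cX$ is \emph{vertical} if its center lies in $\cX_0$. Put
\[
\delta(E)=-\frac{a(E;\cX,\cB+\cX_0)}{\ord_E\tau},\qquad \delta(f)=\max_{E\text{ vertical}}\delta(E).
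\]
All $\delta(E)$ are at most $\gamma$ if and only if $(\cX,\cB+(1-\gamma)\cX_0)$ is sub-lc. So the maximum exists and is attained on any log resolution. Up to sign and normalization, $\delta(E)$ is the weight function of \cite{MN15}. Part (3) below is a standard estimate, and much finer results are in \cite{BJ17}.

\begin{lemma}\label{lem:delta}
Let $f$ be an integral arc.
\begin{enumerate}
\item If $f(0)$ is lc at the generic point of the center of $E$, then $\delta(E)\leqslant0$. Moreover $\delta(f)\geqslant0$, with equality if and only if $f(0)$ is lc.
\item After a base change of ramification index $e$, a divisor above $E$ has value $e\,\delta(E)$. If another integral arc is obtained from $f$ by a change of coordinates and a rescaling, then all $\delta(E)$ change by the same constant.
\item $I(f(\tau))=|\tau|^{-2\delta(f)+o(1)}$ as $\tau\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
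Part (1) follows from $\delta(\cX_0)=0$, adjunction and inversion of adjunction \cite[Theorem 5.50]{KM98}.

The multivalued form $\xi=\frac{d\tau}{\tau}\wedge\omega_f$ has divisor $-\cB-\cX_0$, so $a(E;\cX,\cB+\cX_0)=1+\ord_E\xi$. Under a finite cover, both this number and $\ord_E\tau$ are multiplied by the ramification index along $E$. A change of coordinates and a rescaling multiply $\xi^{\otimes N}$ by an element of $K^*$. This proves (2).

For (3), cover the central fiber of a log resolution by finitely many polydiscs with coordinates $z_0,\dots,z_p,y_1,\dots,y_{n-p}$ in which $\tau$ is a constant times $\prod z_j^{b_j}$, with $b_j>0$, and
\[
\xi=(\text{unit})\cdot\prod_j z_j^{-b_j\delta(E_j)}\prod_l y_l^{-\gamma_l}\ \bigwedge_j\frac{dz_j}{z_j}\wedge\bigwedge_l dy_l .
\]
Here $E_j=\{z_j=0\}$, and $\gamma_l<1$ because the general fiber is klt. Put $u_j=-\log|z_j|$. The contribution of the polydisc to $I(f(\tau))$ is comparable to the integral of $\exp(2\sum b_j\delta(E_j)u_j)$ over the simplex $u_j\geqslant0$, $\sum b_ju_j=-\log|\tau|+O(1)$. This integral is $|\tau|^{-2\max_j\delta(E_j)+o(1)}$.
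\end{proof}

It follows that $s$ has moderate growth if and only if
\begin{equation}\label{eq:growth}
\ord_0 s(f)\geqslant m\,\delta(f)
\end{equation}
for every integral arc $f$. In particular such an $s$ has no pole along a divisor of $W$, so $A\subset R$. Moreover, every element of $A_m$ with $m>0$ vanishes at all tuples that are not lc.

We call an integral arc \emph{adapted} if $\delta(f)=\delta(E)$ for some vertical divisor $E$ whose center in $\cX_0=\bP^n$ is nondegenerate.

\begin{proposition}\label{prop:adapted}
Every arc has an adapted modification. Consequently, a section has moderate growth as soon as \eqref{eq:growth} holds for all adapted arcs.
\end{proposition}

\begin{proof}
Rescale so that the arc is integral, and choose $E$ with $\delta(E)=\delta(f)$. Extracting a root of $\tau$ of order $\ord_E\tau$ gives an extension which is unramified along $E$. By Lemma \ref{lem:delta}(2) we may therefore assume that $\ord_E\tau=1$.

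Let $V=H^0(\bP^n,\cO(1))$, and choose $x_0\in V$ not vanishing identically on the center of $E$. Consider the $\cO$-module
\[
\Lambda=\{\ell\in V\otimes K:\ \ord_E(\ell/x_0)\geqslant0\}\supset V\otimes\cO .
\]
If $\ell\in V\otimes\cO$ is nonzero modulo $\tau$, then $\cX_0+\{\ell=0\}$ is snc near $\cX_0$. Hence $\ord_E(\ell/x_0)\leqslant\alpha$, where $\alpha=a(E;\cX,\cX_0)$. Thus $\Lambda\subset\tau^{-\alpha}V\otimes\cO$, and $\Lambda$ is free of rank $n+1$.

Take a basis $y_0,\dots,y_n$ of $\Lambda$ as new coordinates, and rescale the $f_i$ to make the arc integral again. By Lemma \ref{lem:delta}(2), $E$ still attains the maximum. A nonzero $\bC$-linear combination $\ell$ of the $y_j$ lies in $\Lambda\setminus\tau\Lambda$. Since $\ord_E\tau=1$, this means that $\ord_E(\ell/x_0)=0$. So the ratio of any two such combinations has order zero along $E$, and the new center of $E$ lies in no hyperplane.
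\end{proof}

\subsection{When the two compactifications agree}
To show that the period map can fail to extend, we need to know that $A$ has enough elements.

\begin{lemma}\label{lem:sections}
Let $D\subset\cR$ be a prime divisor whose general point is lc. For every $\eta>0$ there are $m>0$ and $0\neq s\in A_m$ with $\ord_Ds<\eta m$.
\end{lemma}

\begin{proof}
Let $\pi\colon\cR'\to\cR$ be a log resolution of $\cR\setminus\cR^\circ$ which is an isomorphism over $\cR^\circ$. The universal pair over $\cR'$ is an lc-trivial fibration whose relative log canonical class is pulled back from $\pi^*\cL$. The moduli part of its canonical bundle formula is
\[
M=\pi^*\cL-\sum_P\delta_PP .
\]
Here $P$ runs over the prime divisors of $\cR'$, and $1-\delta_P$ is the log canonical threshold of the preimage of $P$ over the generic point of $P$. Equivalently, $\delta_P$ is the value of $\delta$ on a general arc transverse to $P$. It vanishes for the strict transform of $D$.

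The class $M$ is the canonical extension of the Hodge bundle, and its pullback to any higher model is the moduli part there \cite[\S\S8.3--8.5]{Kol07}. So a section $s$ of a divisible multiple $mM$, viewed as a polynomial on $W$, has moderate growth along every arc. It is also $G$-invariant. Indeed, $I$ is constant on the orbit of $f\in W^\circ$, so the regular function $g\mapsto s(g\cdot f)$ has no pole along any curve in $G$, and is constant. Thus $s\in A_m$.

The general fiber is a projective klt pair with effective boundary. By Ambro's theorem \cite[Theorem 3.3]{Amb05}, there are surjective morphisms of smooth projective varieties $\mu\colon Y\to\cR'$ and $\varrho\colon Y\to Y'$, with $\mu$ generically finite, and a nef and big $\bQ$-divisor $H$ on $Y'$ such that $\mu^*M\sim_\bQ\varrho^*H$. By Kodaira's lemma, $H\sim_\bQ H_j+\frac1jH'$ for all $j\geqslant1$, with $H_j$ ample and $H'$ effective and independent of $j$. Choose $H_j$ effective and not containing the image of any prime divisor of $Y$ that dominates $D$. Then
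\[
(\deg\mu)^{-1}\mu_*\varrho^*\bigl(H_j+\tfrac1jH'\bigr)\sim_\bQ M
\]
is effective and has multiplicity $O(1/j)$ along the strict transform of $D$.
\end{proof}

In particular $A\neq\bC$, and the inclusion $A\subset R$ defines the rational map $\cP\colon\Mgit\dashrightarrow\Mbb$.

\begin{remark}
The following justifies the word compactification and is not used in our proofs. By \cite[Theorem 1.5]{BFMT} the class $M$ is semiample, so $\Mbb$ is the normal projective variety onto which $M$ contracts $\cR'$. By \cite[Theorem 3.3]{Amb05}, a contracted curve meeting $\cR^\circ$ carries a generically isotrivial family. Hence $\cM^\circ\to\Mbb$ is quasi-finite and birational, and so it is an open immersion.
\end{remark}

\begin{theorem}\label{thm:main}
The following are equivalent: {\rm(1)} $\theta\leqslant1$; {\rm(2)} the semistable tuples are exactly the lc tuples; {\rm(3)} $A=R$; {\rm(4)} $\cP$ extends to a morphism $\Mgit\to\Mbb$.
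\end{theorem}

\begin{proof}
Assume (1), and let $f$ be an adapted arc with divisor $E$. By Lemma \ref{lem:nondeg}, $f(0)$ is lc at the generic point of the center of $E$. Lemma \ref{lem:delta}(1) gives $\delta(f)=\delta(E)=0$. So \eqref{eq:growth} holds on adapted arcs for every $s\in R_m$, and Proposition \ref{prop:adapted} gives (3).

Clearly (3) implies (4), and (2) implies (1) by Lemma \ref{lem:example}.

Assume (4), and suppose that some semistable $p\in\cR$ is not lc. Its image in $\Proj A$ lies in the standard affine open set of some $0\neq s\in A_m$ with $m>0$. So for every $0\neq s'\in A_{m'}$ the rational function $(s')^m/s^{m'}$ on $\cR$ is regular at $p$. Since $p$ is not lc, the polynomial $s$ vanishes at $p$. Let $D$ be a component of $\{s=0\}$ through $p$. Then $\ord_Ds'\geqslant m'/m$ for all such $s'$. But $D$ meets the semistable locus, so its general point is lc by Lemma \ref{lem:codim}. This contradicts Lemma \ref{lem:sections}, and (2) follows.
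\end{proof}

\subsection{The Baily--Borel compactification for plane curves}\label{sec:plane}
From now on $n=2$, so that $\sum c_id_i=3$. Let $J$ be the disjoint union of sets $J_i$ with $|J_i|=d_i$. Give each $j\in J_i$ the weight $c(j)=c_i$, and write $c(B)$ for the total weight of $B\subset J$. Let $\Pi$ be the set of all multisets $\sigma$ of $N$ three-element subsets of $J$ in which each $j$ occurs $Nc(j)$ times.

Every ordering of $J$ gives an element of $\Pi$. Write out $J$ in that order, repeating each $j$ exactly $Nc(j)$ times, to get a sequence $j_1,\dots,j_{3N}$. Then take
\begin{equation}\label{eq:sigma}
\sigma=\bigl\{\{j_a,j_{a+N},j_{a+2N}\}:1\leqslant a\leqslant N\bigr\}.
\end{equation}
The three entries of each subset are distinct because $c(j)<1$.

For binary forms $\varphi_i=\prod_{j\in J_i}\ell_j$ of degrees $d_i$, put
\[
p_\sigma=\prod_{\Theta\in\sigma}\ \prod_{\{j,j'\}\subset\Theta}\det(\ell_j,\ell_{j'})^2\qquad(\sigma\in\Pi),
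\]
where the inner product runs over the three pairs in $\Theta$. This has degree $4Nc(j)$ in $\ell_j$. Let $h=|\Pi|$, and let $\psi_1,\dots,\psi_h$ be the elementary symmetric functions of the $p_\sigma$. Each $\psi_l$ is symmetric in the factors of each $\varphi_i$. It is therefore an $\mathrm{SL}_2$-invariant polynomial in the coefficients of the forms, of degree $4lNc_i$ in $\varphi_i$.

We pass to ternary forms by restricting to lines, which is Clebsch's transfer principle. Put $r=4N\,h!$. The polynomials
\[
f\longmapsto\psi_l(f_1\circ\iota,\dots,f_k\circ\iota)^{h!/l},\qquad 1\leqslant l\leqslant h,\quad \iota\in\mathrm{Hom}(\bC^2,\bC^3),
\]
span a nonzero $G$-submodule of $H^0(\cR,r\cL)$. Let $\mathfrak a$ be its base ideal, and let $\pi\colon\widetilde\cR\to\cR$ be the normalized blow-up of $\mathfrak a$. Write $\mathfrak a\,\cO_{\widetilde\cR}=\cO_{\widetilde\cR}(-F)$ and set
\[
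\widetilde\cL=\pi^*\cL-\tfrac1rF .
\]
By construction $r\widetilde\cL$ is globally generated.

To compare $\mathfrak a$ with $\delta$, fix an integral arc $f$ and a line $L\subset\bP^2$ which is general with respect to $f$. Choose an affine coordinate $z$ on $L$ such that no $f_i(0)$ vanishes at infinity. Then $f_i|_L$ is a unit times $\prod_{j\in J_i}(z-z_j)$, where the $z_j$ are distinct Puiseux series without poles. Let $\nu$ be the order in $\tau$. For $\rho>0$, the \emph{clusters of level $\rho$} are the classes of the equivalence relation $\nu(z_j-z_{j'})\geqslant\rho$ on $J$. Let $B(j,\rho)$ be the cluster containing $j$, and put
\[
\delta_j=\int_0^\infty\bigl(c(B(j,\rho))-1\bigr)_+\,d\rho,\qquad\text{where } u_+=\max(u,0).
\]

\begin{lemma}\label{lem:line}
\begin{enumerate}
\item We have $\delta_j\leqslant\delta(f)$ for all $j$.
\item Suppose that $f$ is adapted, with divisor $E$ and center $Z$, and that $\delta(f)>0$. Then $Z$ is a smooth conic with coefficient greater than $1$ in $\Delta_{f(0)}$. For each of the two points $p\in Z\cap L$ there is an index $j$ with $z_j(0)=p$ and $\delta_j=\delta(f)$.
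\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), $f(0)$ is not lc at the generic point of $Z$, by Lemma \ref{lem:delta}(1). So $Z$ is an irreducible curve of degree at least $2$ with coefficient greater than $1$. Since $\deg\Delta_{f(0)}=3$, it is a conic.

Let $S=L\times T$, and define $\delta(E')$ for vertical divisors $E'$ over $S$ using the pair $(S,\cB|_S+S_0)$. Take a log resolution of $(\cX,\cB+\cX_0)$, on which $E$ appears in case (2). Since $L$ is general, the preimage of $S$ is smooth and transverse to all strata, so it is a log resolution of $(S,\cB|_S+S_0)$. By adjunction, each component of its intersection with a vertical divisor has the same value of $\delta$ as that divisor. Hence $\delta(E')\leqslant\delta(f)$ for all $E'$. In case (2), for each $p\in Z\cap L$, equality holds for some $E'$ with center $p$.

A base change multiplies all these numbers and the $\delta_j$ by the same factor. We may thus assume that $z_j\in\cO$. For a divisorial valuation $v$ centered in the chart $z\neq\infty$ and normalized by $v(\tau)=1$, we have
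\[
\delta(v)=\sum_{j'}c(j')\,v(z-z_{j'})-a(v;S,S_0).
\]
For the monomial valuation with $v(z-z_j)=\rho\in\bQ_{\geqslant0}$, this equals
\[
\phi_j(\rho)=\sum_{j'}c(j')\min\{\rho,\nu(z_j-z_{j'})\}-\rho=\int_0^\rho\bigl(c(B(j,u))-1\bigr)\,du .
\]
The integrand is non-increasing, so $\delta_j=\max_\rho\phi_j(\rho)\leqslant\delta(f)$. This proves (1).

Now let $v$ have center $p$ and $\delta(v)=\delta(f)>0$. Choose $j$ with $\rho=v(z-z_j)$ maximal. Then $\rho>0$, so $z_j(0)=p$. Since $S_0+\{z=z_j\}$ is snc, we have $a(v;S,S_0)\geqslant\rho$. By the choice of $j$, also $v(z-z_{j'})\leqslant\min\{\rho,\nu(z_j-z_{j'})\}$ for all $j'$. Thus $\delta(f)\leqslant\phi_j(\rho)\leqslant\delta_j$.
\end{proof}

\begin{lemma}\label{lem:ideal}
For every integral arc $f$, the order $\ord_f\mathfrak a$ of $\mathfrak a$ along $f$ is at most $r\,\delta(f)$. Equality holds if $f$ is adapted.
\end{lemma}

\begin{proof}
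The order of $\mathfrak a$ is attained on a general line. The Newton polygon of the polynomial with roots $p_\sigma$ shows that $\min_l\nu(\psi_l)/l=\min_\sigma\nu(p_\sigma)$. So $\ord_f\mathfrak a=h!\min_\sigma\nu(p_\sigma)$, and we must compare this minimum with $4N\delta(f)$. By the definition of $p_\sigma$,
\begin{equation}\label{eq:clusters}
\nu(p_\sigma)=2\int_0^\infty\sum_{B\text{ of level }\rho}n_\sigma(B)\,d\rho,\qquad n_\sigma(B)=\sum_{\Theta\in\sigma}\binom{|\Theta\cap B|}{2}.
\end{equation}

Any two clusters are nested or disjoint, so we can order $J$ in such a way that all clusters are intervals. Take the corresponding $\sigma$ from \eqref{eq:sigma}. A cluster $B$ occupies $Nc(B)$ consecutive places in $j_1,\dots,j_{3N}$. Counting the pairs of places at distance $N$ or $2N$ gives
\[
n_\sigma(B)=N(c(B)-1)_++N(c(B)-2)_+ .
\]
If $c(B)>1$, then $B$ occupies place $N$ or place $2N$. If $c(B)>2$, it occupies both. Hence the integrand in \eqref{eq:clusters} is at most
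\[
N\bigl(c(B(j_N,\rho))-1\bigr)_++N\bigl(c(B(j_{2N},\rho))-1\bigr)_+ .
\]
By Lemma \ref{lem:line}(1) we get $\nu(p_\sigma)\leqslant2N(\delta_{j_N}+\delta_{j_{2N}})\leqslant4N\delta(f)$.

Now let $f$ be adapted. We may assume that $\delta(f)>0$. Since $\binom u2\geqslant u-1$ for integers $u\geqslant0$, every $\sigma\in\Pi$ satisfies $n_\sigma(B)\geqslant N(c(B)-1)_+$. Lemma \ref{lem:line}(2) gives two indices $j,j'$ with $\delta_j=\delta_{j'}=\delta(f)$ which lie in different clusters at every level. So \eqref{eq:clusters} gives $\nu(p_\sigma)\geqslant2N(\delta_j+\delta_{j'})=4N\delta(f)$.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $n=2$. For all degrees and weights as in \eqref{eq:weights},
\[
A_m=H^0\bigl(\widetilde\cR,\lfloor m\widetilde\cL\rfloor\bigr)^G .
\]
In particular $A$ is finitely generated and $\Mbb=\widetilde\cR/\!\!/_{\widetilde\cL}\,G$.
\end{theorem}

\begin{proof}
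The right side consists of those $s\in R_m$ for which $\pi^*s^r$ vanishes along $mF$. Since $\widetilde\cR$ is normal, this holds if and only if
\[
r\ord_0s(f)\geqslant m\ord_f\mathfrak a
\]
for every integral arc $f$. By Lemma \ref{lem:ideal}, this inequality follows from \eqref{eq:growth}, and on adapted arcs it is the same as \eqref{eq:growth}. Proposition \ref{prop:adapted} now gives the equality. The ring is finitely generated because $\widetilde\cL$ is semiample and $G$ is reductive.
\end{proof}

\subsection{A quartic and two lines}
Take $(d_0,d_1,d_2)=(4,1,1)$. The polarization $\cO(1,t_1,t_2)$ of \cite{GMZ} is proportional to $\cL$ for
\[
c_0=\frac{3}{4+t_1+t_2},\qquad c_1=t_1c_0,\qquad c_2=t_2c_0 .
\]
Condition \eqref{eq:weights} becomes $t_1,t_2>0$, $2t_1-t_2<4$ and $2t_2-t_1<4$. These inequalities define the interior of the quadrilateral in the introduction.

The squaring map embeds the space of conics as a smooth subvariety of the space of quartics. Its affine tangent space at $q^2$ is $q\cdot H^0(\bP^2,\cO(2))$. Let $\cV\subset\cR$ be the preimage of this subvariety, and let $F_\cV$ be the exceptional divisor of $\mathrm{Bl}_\cV\cR$.

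\begin{theorem}\label{thm:quartic}
Let $(t_1,t_2)$ be a rational point satisfying the inequalities above.
\begin{enumerate}
\item If $t_1+t_2\geqslant2$, then $\cP\colon\Mgit(t_1,t_2)\to\Mbb(t_1,t_2)$ is an isomorphism of polarized varieties. For $t_1=t_2=1$ the target is the classical Baily--Borel compactification $(\cD/\Gamma)^*$.
\item If $t_1+t_2<2$, then $\cP$ is not a morphism. The class $\cO(1,t_1,t_2)-\frac16(2-t_1-t_2)F_\cV$ is ample on $\mathrm{Bl}_\cV\cR$, and the corresponding GIT quotient is $\Mbb(t_1,t_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\theta=2c_0$, which is at most $1$ exactly when $t_1+t_2\geqslant2$. So the first assertions of (1) and (2) follow from Theorem \ref{thm:main}.

For $t_1=t_2=1$ all weights are $\frac12$, and $\omega_f$ is the holomorphic $2$-form of the $K3$ double cover. By \cite[Theorem 1.1]{GMZ}, its periods identify the moduli space of triples whose sextic has simple singularities with $\cD/\Gamma$. On the open subset $\cM^\circ$, the Hodge bundle and its norm become the automorphic bundle and the Petersson norm. Let $m$ be sufficiently divisible. A section of moderate growth has no poles on $\cD$, so it is an automorphic form by the Koecher principle. Conversely, the Petersson norm of an automorphic form grows at most like a power of a logarithm \cite{Mum77}. Thus $\Proj A=(\cD/\Gamma)^*$.

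Now let $t_1+t_2<2$, so that $c_0>\frac12$. Consider an integral arc with $f_0(0)=q_0^2$, where $q_0$ defines a smooth conic. Let $e$ be the order of the ideal of $\cV$ along the arc. By the description of the tangent space, we can write
\[
f_0=q^2+\tau^eg,\qquad q(0)=q_0,\qquad q_0\nmid g(0).
\]
On a general line, exactly two of the $z_j$ specialize to each zero of $q_0$. Both are roots of $f_0$, and their difference has order $e/2$. For these indices $\delta_j=(c_0-\frac12)e$. By Lemma \ref{lem:line},
\[
\delta(f)\geqslant(c_0-\tfrac12)\,e,
\]
with equality if $f$ is adapted. By Lemma \ref{lem:line}(2), every adapted arc with $\delta(f)>0$ is of this form.

Applying \eqref{eq:growth} to general arcs with $e=1$, we see that every $s\in A_m$ vanishes to order at least $m(c_0-\frac12)$ along $\cV$. Conversely, an $s\in R_m$ with this property lies in the corresponding power of the ideal of $\cV$, because $\cV$ is smooth. It therefore satisfies \eqref{eq:growth} on all adapted arcs, and lies in $A_m$. Since $(c_0-\frac12)/c_0=\frac16(2-t_1-t_2)$, this identifies $\Proj A$ with the stated quotient.

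It remains to prove ampleness. As $0<\frac16(2-t_1-t_2)<\frac13$, it suffices to show that the double conics are cut out as a scheme by cubic equations. We use the classical covariant
\[
4g^2g'''-6gg'g''+3(g')^3=8\,g^{5/2}\,(\sqrt g\,)''',
\]
where $g$ is a nonzero quartic and primes denote differentiation in a constant direction of $\bC^3$. It vanishes for all directions exactly when $\sqrt g$ is a quadratic form. For $g=q^2+\varepsilon g_1$ with $\varepsilon^2=0$ we have $\sqrt g=q+\varepsilon g_1/(2q)$, so it vanishes exactly when $q$ divides $g_1$. The scheme defined by these cubics thus has the same points and tangent spaces as the smooth variety of double conics, and the two coincide.
\end{proof}

\end{document}
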